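# A maximum principle proof of the second order estimate for parabolic Allen–Cahn layers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen and Wang showed that the nodal sets of parabolic Allen–Cahn solutions with bounded enhanced second fundamental form, and entropy below that of two layers, converge in $C^{2,\theta}$ to a mean curvature flow. Their proof is a Lyapunov–Schmidt reduction in Fermi coordinates. We give a short proof which replaces the reduction by one exact identity in Cartesian coordinates and two applications of the maximum principle.

## 1. Introduction

Let $n\ge1$ and $Q=B_2\times(-2,2)\subset\mathbb R^{n+1}\times\mathbb R$. We consider classical solutions of

$$u_t=\Delta u+2\varepsilon^{-2}u(1-u^2)\qquad\text{in }Q.\tag{1}$$

The energy measure on $B_2$ at time $t$, and the energy of the one-dimensional layer $\tanh(s/\varepsilon)$, are

$$\mu_t=\Big(\frac\varepsilon2|\nabla u|^2+\frac{(1-u^2)^2}{2\varepsilon}\Big)dx,\qquad \alpha=\int_{-1}^1(1-\sigma^2)\,d\sigma .$$

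This corresponds to the potential $\frac12(1-u^2)^2$. The potential $\frac14(1-u^2)^2$ reduces to it on replacing $\varepsilon$ by $\sqrt2\,\varepsilon$, which multiplies $\mu_t$ and $\alpha$ by the same factor. The entropy of a measure is

$$\lambda(\mu)=\sup_{p\in\mathbb R^{n+1},\ \ell>0}\int\Psi_{p,\ell}\,d\mu,\qquad \Psi_{p,\ell}(x)=(4\pi\ell^2)^{-n/2}e^{-|x-p|^2/4\ell^2}.$$

Write $\Gamma_t=\{u(\cdot,t)=0\}$. Where $\nabla u\ne0$, put

$$\nu=\frac{\nabla u}{|\nabla u|},\qquad H=\operatorname{div}\nu,\qquad V=-\frac{u_t}{|\nabla u|}.$$

Thus $\nabla\nu$ is the enhanced second fundamental form, and a level set moves by mean curvature when $V+H=0$ on it. Fix $\delta,\Lambda>0$ and $b\in(0,1)$. Our hypotheses are

$$\lambda(\mu_t)\le2\alpha-\delta\quad\text{for all }t,\tag{E}$$

$$|\nabla\nu|\le\Lambda\quad\text{on }\{|u|\le b,\ \nabla u\ne0\}.\tag{A}$$

Hölder norms refer to the parabolic distance $\max(|y-y'|,|t-t'|^{1/2})$. The norm $\|f\|_{C^{2,\theta}}$ is the sum of the $C^{0,\theta}$ norms of $f,\nabla f,\nabla^2f$ and $f_t$. In coordinates $x=(y,z)\in\mathbb R^n\times\mathbb R$, set

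$$P_r=\{|y|<r,\ |t|<r^2\},\qquad Z_r=\{(y,t)\in P_r,\ |z|<r\},\qquad a^{ij}(p)=\delta_{ij}-\frac{p_ip_j}{1+|p|^2}.$$

**Theorem.**

**(i)** *For each compact $K\subset Q$ there are $\varepsilon_0,r>0$ and constants $C_\theta$, depending only on $n,\delta,\Lambda,b,K$ (and on $\theta$ in the case of $C_\theta$), with the following property. Let $u$ satisfy (1), (E) and (A) with $\varepsilon\le\varepsilon_0$, and let $X_0\in K$ be a zero of $u$. Then $\nabla u(X_0)\neq0$. Take coordinates centred at $X_0$ whose unit $z$-direction $e$ satisfies $|e-\nu(X_0)|\le r$. Then $\{u=0\}\cap Z_r$ is the graph $z=f(y,t)$ of a smooth function on $P_r$, and for every $\theta\in(0,1)$,*

$$\|f\|_{C^{2,\theta}(P_r)}\le C_\theta,\qquad \|f_t-a^{ij}(\nabla f)f_{ij}\|_{C^{0,\theta}(P_r)}\le C_\theta\,\varepsilon^{1-\theta}.$$

**(ii)** *Every sequence of such solutions with $\varepsilon\to0$ has a subsequence whose nodal sets converge to a smooth mean curvature flow $(M_t)$ in $Q$. The convergence is locally that of single graphs in $C^{2,\theta}$, for every $\theta\in(0,1)$. If the nodal sets meet $B_1$ at every time, then every $M_t$ meets $\overline{B_1}$.*

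With $K=\overline{B_1}\times[-1,1]$ this gives the main theorem of Nguyen and Wang [NW, Theorem 1.1]. The bound on $f$ contains the $C^\theta$ bound on the second fundamental form and the $C^{1,\theta/2}$ bound in time recorded there. Passing to a subsequence is implicit in their statement, and is necessary because a sequence may alternate between two planar layers.

### Previous work

Ilmanen [I] proved that the energy measures converge to a Brakke flow, and Tonegawa [T1] proved its integrality. Sun [S] observed that entropy below $2\alpha$ gives unit density. In the elliptic case, uniform $C^{2,\theta}$ estimates for stable layers are due to Wang and Wei [WW1, WW2] and to Chodosh and Mantoulidis [CM]; see [DDPS] for a boundary version.

The proof in [NW], the only one I know of the parabolic theorem, adapts the Wang–Wei method. It builds a cut-off approximate solution in Fermi coordinates and shifts it to satisfy an orthogonality condition. It then projects the equation, estimates each error term in space and time Hölder norms, and iterates.

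For the *free boundary* Allen–Cahn equation there is a more direct approach, due to An [An] and to An-Lacroix and Tashiro [AT]. They use a barrier to bound a weighted discrepancy by the square of the curvature, and recover $V+H$ from its derivative. Their discrepancy vanishes on the free boundary, and [AT] assumes nondegeneracy and a velocity bound. The authors of [AT] expect an extension to the classical equation and announce work on the elliptic case.

### What is new

The contribution of this paper is the proof. Take $\varepsilon=1$ and a **constant** unit vector $e$. The quantity $\xi=\partial_eu-(1-u^2)$ satisfies a scalar parabolic equation whose source is quadratic in the derivatives of $u$ orthogonal to $e$. Near a single layer, its zeroth order coefficient is **positive everywhere**, including in the tails. The maximum principle therefore shows that $\xi$ is quadratically small in the curvature, and $\xi$ controls $V+H$.

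The proof needs no Fermi coordinates, approximate solution, orthogonality condition, spectral gap, iteration or varifold theory. It uses the curvature bound only on an arbitrarily thin range $|u|\le b$, and it gives $|V+H|\le C\varepsilon$ with no logarithmic loss.

Several ingredients are borrowed. The general strategy is that of [An, AT]. Maximum principles for the discrepancy go back to Modica [M] and Ilmanen [I], and its relation to curvature goes back to Tonegawa [T2]. The expression $\xi$ is the defect in Bogomol'nyi's first order equation [B]. The blow-up in Lemma 2 is a parabolic version of the preliminary step in [WW2]; such a step also appears in [NW].

Besides elementary geometry and the coarea formula, we use three classical facts:

- the parabolic comparison principle;
- interior Schauder estimates, for scalar equations and for systems whose principal part is the heat operator [LSU];
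- the real analyticity in $x$ of classical solutions of (1) [F].

## 2. Rescaling and the identity

Throughout, $K\subset Q$ is compact and $\varepsilon$ is small. Constants, and the terms $o(1)$ as $\varepsilon\to0$, are uniform over all solutions satisfying (E) and (A). Since $K$ is arbitrary, each statement, once proved, may be used on a compact neighbourhood of $K$.

The *rescaling of $u$ at* $(x_0,t_0)\in K$ is $v(x,t)=u(x_0+\varepsilon x,t_0+\varepsilon^2t)$. It solves

$$v_t-\Delta v=2v(1-v^2).\tag{2}$$

Hypothesis (E) is invariant under rescaling, and (A) becomes $|\nabla\nu|\le\Lambda\varepsilon$.

The function $\phi=\sqrt{2n+10}\,\big[(1-|x|^2)^{-1}+(1+t)^{-1/2}\big]$ satisfies

$$\phi_t-\Delta\phi\ge-\phi^3\ge2\phi(1-\phi^2)\qquad\text{in }B_1\times(-1,0],$$

and is infinite on the parabolic boundary. Comparison gives $|v(0)|\le\phi(0)$. Hence $u$ is uniformly bounded near $K$. By interior estimates, **all derivatives of $v$ are uniformly bounded** on the rescaled image of a neighbourhood of $K$.

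**Lemma 1.** *Let $v$ solve (2) and let $e$ be a constant unit vector. Put*

$$v_e=e\cdot\nabla v,\qquad\nabla'v=\nabla v-v_e\,e,\qquad\xi=v_e-(1-v^2).$$

*Then*

$$(\partial_t-\Delta+4v^2+2v_e)\,\xi=-2|\nabla'v|^2,\tag{3}$$

$$v_t-\Delta v+v_{ee}=\xi_e-2v\xi.\tag{4}$$

*Proof.* Let $m=1-v^2$. From (2),

$$(\partial_t-\Delta)v_e=(2m-4v^2)v_e,\qquad(\partial_t-\Delta)m=-4v^2m+2v_e^2+2|\nabla'v|^2 .$$

Subtracting gives (3). Both sides of (4) equal $v_{ee}+2vm$. ∎

To see why this helps, let $T=\partial_s+2\tanh s$. The linearised operator at the layer is $T^*T=-\partial_s^2+6\tanh^2s-2$. It has a kernel, which is the reason for the Lyapunov–Schmidt reduction. The linearisation of $\xi$ is $T$, so $\xi$ is governed instead by $TT^*=-\partial_s^2+2+2\tanh^2s$, whose potential is positive. Identity (3) is an exact nonlinear form of this classical Darboux factorisation.

## 3. Two consequences of the entropy bound

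**Lemma 2 (profile).** *Any sequence of rescalings at points of $K$, with $\varepsilon\to0$, has a subsequence converging in $C^\infty_{\rm loc}(\mathbb R^{n+1}\times\mathbb R)$ to $\pm1$ or to $\tanh(e\cdot x+c)$, for some unit vector $e$ and some $c\in\mathbb R$.*

*Proof.* A subsequence converges to a solution $U$ of (2) on $\mathbb R^{n+1}\times\mathbb R$, bounded together with all its derivatives. By Fatou's lemma, $U$ satisfies (E). By (A), $\nabla U/|\nabla U|$ is locally constant in $x$ on $\{|U|<b,\ \nabla U\neq0\}$.

Compare $U$ with solutions of $\dot w=2w(1-w^2)$ started at times tending to $-\infty$. This gives $|U|\le1$. It also gives $U\equiv\pm1$ if there are arbitrarily negative times at which $|U|\ge b$ everywhere. Assume that this does not happen.

*Reduction to one dimension.* For all sufficiently negative $t$, the open set $\{|U(\cdot,t)|<b\}$ is nonempty. The gradient does not vanish identically on it, since otherwise $U(\cdot,t)$ would be a constant of infinite entropy. So $\nabla U(\cdot,t)$ is parallel to a fixed vector on some ball, and hence everywhere by analyticity. Translation invariance persists forward in time, by uniqueness for the Cauchy problem. Therefore $U=U(s,t)$ with $s=e\cdot x$, for a single unit vector $e$.

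Letting $\ell\to\infty$ in (E) gives

$$E(t):=\frac12\int_{\mathbb R}\big(U_s^2+(1-U^2)^2\big)\,ds\le2\alpha-\delta .$$

*The defect is small in the distant past.* Since $U_s$ is Lipschitz and square integrable, it tends to $0$ as $s\to\pm\infty$. Integration by parts gives $E(t)-E(t')=\int_t^{t'}\!\int U_t^2$. So there are times $t_k\to-\infty$ with $\|U_t(\cdot,t_k)\|_{L^2}\to0$.

The integrable function $U_s^2-(1-U^2)^2$ has $s$-derivative $2U_sU_t$. Its absolute value is therefore at most $2\|U_s\|_{L^2}\|U_t\|_{L^2}$. Thus, at the times $t_k$,

$$|U_s|-(1-U^2)\to0\quad\text{uniformly in }s.$$

Take $a<1$ with $\int_{-a}^a(1-\sigma^2)\,d\sigma>\alpha-\delta/2$. For large $k$, each component of $\{|U(\cdot,t_k)|<a\}$ is a bounded interval on which $U$ runs monotonically between $-a$ and $a$. Such an interval carries energy at least $\int|U_s|(1-U^2)\,ds>\alpha-\delta/2$. So there is at most one, and $U_s$ has one sign on it. Outside it, both $|U_s|$ and $1-U^2$ are at most $1-a^2+o(1)$.

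We may take $a$ arbitrarily close to $1$. After passing to a subsequence and possibly replacing $e$ by $-e$, it follows that $\xi=U_s-(1-U^2)$ satisfies $\sup_s|\xi(s,t_k)|\to0$.

*The defect vanishes.* Identity (3) now reads

$$\xi_t-\xi_{ss}=-2(1+U^2+\xi)\,\xi .$$

For $0<\eta<1$, the constant $\eta$ is a supersolution and $-\eta$ is a subsolution. Comparison from the times $t_k$ gives $\xi\equiv0$. Then $U_t=0$ by (4), and $U_s=1-U^2$ gives $U=\tanh(s+c)$. ∎

By Lemma 2, on any fixed ball each rescaling is $o(1)$-close in $C^2$ to one of these models. In particular, on the rescaled image of $K$,

$$|\nabla v|=1-v^2+o(1),\qquad v_t=o(1).\tag{5}$$

We also use the flow of $\nabla v/|\nabla v|^2$ at a fixed time, which changes the value of $v$ at unit rate. For $\tanh(e\cdot x+c)$, it carries one level set to another by a translation. Hence:

**(G)** *Fix $a\in(0,1)$. For small $\varepsilon$, the flow line through a point with $|v|\le a$ crosses all levels in $[-a,a]$ within length $C(a)$, and $\nu$ changes by $o(1)$ along this arc. The induced maps between these level sets have Jacobian $1+o(1)$.*

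By (5) and (A), near $K$ each $\Gamma_t$ is a smooth properly embedded hypersurface with second fundamental form bounded by $\Lambda$.

**Lemma 3 (one sheet).** *There is $r_0>0$ such that, for small $\varepsilon$, if $(x,t)\in K$, $x,x'\in\Gamma_t$ and $|x-x'|\le r_0$, then*

$$|\nu(x',t)-\nu(x,t)|\le2\Lambda|x'-x|,\qquad|\nu(x,t)\cdot(x'-x)|\le2\Lambda|x'-x|^2 .$$

*Proof.* Fix $r_1\le1/(2\Lambda)$, small compared with the distance from $K$ to $\partial Q$. Suppose that the intrinsic distance $d$ from $x$ to $x'$ in $\Gamma_t$ is at most $2r_1$. A minimising geodesic has curvature at most $\Lambda$ in $\mathbb R^{n+1}$, so $|x-x'|\ge d-\Lambda d^2/2\ge d/2$. Integration along it bounds the two left-hand sides by $\Lambda d$ and $\Lambda d^2/2$, as required.

So if the lemma fails, there are solutions $u_j$ with $\varepsilon_j\to0$, and points $x_j,x_j'\in\Gamma_{t_j}$ with $|x_j-x_j'|\to0$, whose intrinsic balls of radius $r_1$ are disjoint. By the curvature bound, each ball contains a graph with bounded second derivatives over a disc of fixed radius in the tangent plane at its centre.

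Put $\ell_j=(\varepsilon_j+|x_j-x_j'|)^{1/2}$. Under the dilations $x\mapsto(x-x_j)/\ell_j$, both graphs subconverge in $C^1_{\rm loc}$ to hyperplanes through the origin. The integral of $\Psi_{0,1}$ over such a hyperplane is $1$.

Fix $\sigma\in(-1,1)$ and carry both graphs to the level $\sigma$ by the flow in (G). The images are disjoint, because a flow is injective. Points move by $O(\varepsilon_j)=o(\ell_j)$, and the Jacobian tends to $1$. Therefore

$$\liminf_j\int_{\{u_j(\cdot,t_j)=\sigma\}}\Psi_{x_j,\ell_j}\,d\mathcal H^n\ge2 .$$

Since $\mu_t\ge|1-u^2|\,|\nabla u|\,dx$, the coarea formula and Fatou's lemma give

$$\liminf_j\int\Psi_{x_j,\ell_j}\,d\mu_{t_j}\ge2\int_{-1}^1(1-\sigma^2)\,d\sigma=2\alpha .$$

This contradicts (E). ∎

## 4. The main estimate

In this section $X=(x,t)$ has its Euclidean norm $|X|=(|x|^2+t^2)^{1/2}$. We write $\mathcal B_R=\{|X|<R\}$ and $D=(\nabla,\partial_t)$. We use the maximum principle in the following form.

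**Lemma 4.** *Let $L=\partial_t-\Delta+\beta\cdot\nabla+c$ on a bounded open set $\Omega\subset\mathbb R^{n+2}$, with $|\beta|\le\beta_0$ and $c\ge c_0>0$. Let $k\in\{1,2\}$, $\eta>0$ and $w\in C^2(\overline\Omega)$. Suppose that $|Lw|\le\eta(1+|X|)^k$ in $\Omega$ and $|w|\le\eta(1+|X|)^k$ on $\partial\Omega$. Then*

$$|w|\le C(n,\beta_0,c_0)\,\eta\,(1+|X|)^k\quad\text{in }\Omega.$$

*Proof.* For $N\ge1$, the function $\psi=(N^2+|X|^2)^{k/2}$ satisfies $|D\psi|+|D^2\psi|\le C(n)\psi/N$. Fix $N$ so large that $L\psi\ge c_0\psi/2$. For large $C$, the functions $\pm w-C\eta\psi$ are nonpositive on $\partial\Omega$ and satisfy $L(\pm w-C\eta\psi)<0$. So they have no positive maximum. ∎

**Proposition 5.** *Let $F=V+H$. At every zero of $u$ in $K$,*

$$|F|+\varepsilon|\nabla F|+\varepsilon^2|F_t|\le C\varepsilon .$$

*Proof.* Let $v$ be the rescaling at that zero. In this proof $\nu$, $V$ and $F$ refer to $v$. By scaling, we must show that $|F|+|DF|\le C\varepsilon^2$ at the origin. We use Lemma 1 with $e=\nu(0)$.

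**Step 1: the normal turns slowly.** Since $(\partial_t-\Delta)\nabla v$ is parallel to $\nabla v$,

$$\nu_t=\Delta\nu+2\,\nabla\log|\nabla v|\cdot\nabla\nu+|\nabla\nu|^2\nu .\tag{6}$$

On the ball of radius $b/2$ about a zero of $v$, Lemma 2 gives $|v|\le b$ and $|\nabla v|\ge\frac12$. On this ball, $|\nabla\nu|\le\Lambda\varepsilon$, and all derivatives of $\nu$ and $\log|\nabla v|$ are bounded.

Differentiating (6) in $x$ shows that $\nabla\nu$ solves a linear homogeneous system with principal part $\partial_t-\Delta$, whose coefficients are bounded together with their derivatives. Interior estimates give $|\nabla^2\nu|\le C\varepsilon$ at the centre of the ball. Then (6) gives

$$|D\nu|\le C\varepsilon\quad\text{at the zeros of }v.\tag{7}$$

Let $\rho\in(0,r_0/4)$ be small, and let $X=(x,t)\in\mathcal B_{2\rho/\varepsilon}$ be a zero of $v$. The solution of $\gamma'=V\nu$ with $\gamma(0)=0$ stays in the nodal set, and has speed at most $1$ by (5). Hence (7) gives $|\nu(\gamma(t),t)-e|\le C\varepsilon|t|$. Since $|x-\gamma(t)|\le2|X|$, Lemma 3 now gives

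$$|\nu(X)-e|\le C\varepsilon|X|,$$

with $C$ independent of $\rho$. Fix $\rho$ so small that the right-hand side is at most $\frac12$, and put $\mathcal B=\mathcal B_{\rho/\varepsilon}$.

By (G), a point of $\mathcal B$ with $|v|\le b$ is joined to a zero by a flow line of bounded length, along which (A) applies. Therefore

$$|\nabla'v|\le|\nabla v|\,|\nu-e|\le C\varepsilon(1+|X|)\quad\text{in }\mathcal B\cap\{|v|\le b\}.\tag{8}$$

We also have

$$4v^2+2v_e\ge1\quad\text{in }\mathcal B.\tag{9}$$

Indeed, where $|v|\le\frac34$, (G) gives $|\nu-e|\le\frac12+o(1)$. So $\nu\cdot e\ge\frac34$ there, and (5) gives $2v_e\ge1-v^2$. Where $|v|\ge\frac34$, (5) gives $|\nabla v|\le\frac12$, so $4v^2+2v_e\ge\frac94-1$.

**Step 2: $\nabla'v$ is of order $\varepsilon$.** For a constant unit vector $\tau\perp e$, equation (2) gives

$$(\partial_t-\Delta+6v^2-2)v_\tau=0,\qquad(\partial_t-\Delta+6v^2-2)v=4v^3 .\tag{10}$$

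So on $\Omega=\mathcal B\cap\{|v|>b\}$ the quotient $q=v_\tau/v$ solves

$$q_t-\Delta q-2\,\frac{\nabla v}{v}\cdot\nabla q+4v^2q=0 .$$

The drift is bounded and $4v^2\ge4b^2$. Moreover $|q|\le C\varepsilon(1+|X|)$ on $\partial\Omega$. This follows from (8) where $|v|=b$, and from the boundedness of $q$ where $|X|=\rho/\varepsilon$. Lemma 4 with $k=1$, together with (8), yields

$$|\nabla'v|\le C\varepsilon(1+|X|)\quad\text{in all of }\mathcal B.\tag{11}$$

**Step 3: $\xi$ is of order $\varepsilon^2$.** By (9), the zeroth order coefficient in (3) is at least $1$ in $\mathcal B$. By (11), the right-hand side of (3) is bounded in absolute value by $C\varepsilon^2(1+|X|)^2$. On $\partial\mathcal B$ we have $|\xi|\le C=C\rho^{-2}\varepsilon^2|X|^2$. Lemma 4 with $k=2$ yields

$$|\xi|\le C\varepsilon^2(1+|X|)^2\quad\text{in }\mathcal B .$$

Interior estimates, applied first to the equation for $v_\tau$ in (10) and then to (3), give for every $j\ge0$

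$$\sup_{\mathcal B_2}|D^j\nabla'v|\le C_j\,\varepsilon,\qquad\sup_{\mathcal B_1}|D^j\xi|\le C_j\,\varepsilon^2.\tag{12}$$

**Step 4: conclusion.** By (4),

$$|\nabla v|\,F=\Delta v-\nabla^2v(\nu,\nu)-v_t=(2v\xi-\xi_e)+\big(v_{ee}-\nabla^2v(\nu,\nu)\big).$$

At the origin, the first bracket and its first derivatives are $O(\varepsilon^2)$ by (12). The second bracket vanishes there, because $\nu(0)=e$. For any first derivative $\partial$ in space or time we have $\partial\nu(0)\perp e$. So $\partial$ of the second bracket at the origin equals

$$-2\,\nabla^2v(e,\partial\nu)=-2\,\partial_e\nabla'v\cdot\partial\nu,$$

which is $O(\varepsilon^2)$ by (7) and (12). Since $|\nabla v(0)|\ge\frac12$ and $D\nabla v$ is bounded, $|F|+|DF|\le C\varepsilon^2$ at the origin. ∎

## 5. Proof of the Theorem

We return to the original variables. By (5), $\nabla u\ne0$ on the nodal set near $K$. By (A) and Proposition 5, $|V|\le C$ there.

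**The nodal set is a graph.** Take coordinates as in (i). Until $r$ is fixed, constants do not depend on the small number $r$.

Let $(x,t)\in Z_{3r}$ be a zero of $u$. Following $\gamma'=V\nu$ to time $0$ gives a point $x'\in\Gamma_0$ with $|x-x'|\le Cr^2$. Lemma 3 gives $|\nu(0)\cdot x'|\le Cr^2$. Since $|e-\nu(0)|\le r$, we obtain

$$|z|\le Cr^2\quad\text{on }\{u=0\}\cap Z_{3r}.\tag{13}$$

Now let $(x,t)\in Z_{2r}$ be a zero, and let $\tau$ be a unit tangent vector to $\Gamma_t$ at $x$. The geodesic of length $r$ in the direction $\tau$ stays in $Z_{3r}$ and ends within $\Lambda r^2/2$ of $x+r\tau$. So (13) gives $|e\cdot\tau|\le Cr$. Thus $\nu(x,t)$ is within $Cr$ of $e$ or of $-e$. For small $r$, Lemma 3 shows that the sign is the same at all zeros in $Z_{2r}$ with the same $t$. Fix such an $r$, small enough that also $Cr^2<r/2$ in (13).

On a vertical segment of $Z_{2r}$, the derivative $u_z$ has the same strict sign at all zeros, so there is at most one zero. In particular, the origin is the only zero on its segment, and $u$ changes from negative to positive there. By (13), $u$ has no zeros in the two connected sets $Z_{2r}\cap\{\pm z\ge r/2\}$. It is therefore positive on the upper one and negative on the lower one.

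So every vertical segment contains exactly one zero, and $u_z>0$ at it. By the implicit function theorem, the nodal set in $Z_{2r}$ is a smooth graph $z=f(y,t)$ over $P_{2r}$. The bounds on slope, curvature and velocity give

$$|f|<r/2,\qquad|\nabla f|+|\nabla^2f|+|f_t|\le C .$$

**The Schauder estimate.** Comparing $\nabla f$ with difference quotients of step $\kappa\le r/2$ gives, on $P_{3r/2}$,

$$|\nabla f(y,t)-\nabla f(y,t')|\le C\kappa+C|t-t'|/\kappa .$$

Taking $\kappa=\frac15|t-t'|^{1/2}$ shows that $\nabla f$ is uniformly Lipschitz there for the parabolic distance.

Put $h(y,t)=F(y,f(y,t),t)$. On the graph, the definition $F=V+H$ reads

$$f_t-a^{ij}(\nabla f)f_{ij}=\sqrt{1+|\nabla f|^2}\;h.\tag{14}$$

Proposition 5 gives $|h|\le C\varepsilon$, $|\nabla h|\le C$ and $|h_t|\le C/\varepsilon$. So the values of $h$ at two points at parabolic distance $d$ differ by at most

$$C\min(\varepsilon,\ d+d^2/\varepsilon)\le2C\min(\varepsilon,d)\le2C\varepsilon^{1-\theta}d^\theta .$$

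Hence the right-hand side of (14) has norm at most $C\varepsilon^{1-\theta}$ in $C^{0,\theta}(P_{3r/2})$. The coefficients $a^{ij}(\nabla f)$ are uniformly elliptic and bounded in the same space. The interior Schauder estimate gives $\|f\|_{C^{2,\theta}(P_r)}\le C_\theta$. This proves (i).

**Convergence.** Pass to a subsequence along which the space-time nodal sets converge, locally in the Hausdorff sense, to a relatively closed set $M\subset Q$. Given $X\in M$, choose zeros $X_j\to X$, and pass to a further subsequence along which $\nu_j(X_j)$ converges to some $e$.

Apply (i) with this fixed $e$. In a neighbourhood of $X$ of locally uniform size, the nodal sets are graphs over the same plane, bounded in $C^{2,\theta}$ for every $\theta<1$. By the Arzelà–Ascoli theorem, they converge in every $C^{2,\theta}$ to a function $f$ whose graph is $M$ in that neighbourhood.

By (i), the limit solves $f_t=a^{ij}(\nabla f)f_{ij}$, which is graphical mean curvature flow. It is smooth by Schauder theory. A countable cover of $M$ and a diagonal argument give one subsequence that works throughout $Q$.

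Finally, if the nodal sets meet $B_1$ at time $t$, then the slice $M_t$ meets $\overline{B_1}$ by compactness. This proves (ii). ∎
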